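\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vre}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Real Rel without measure classification]{Ergodicity of real Rel flows without measure classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$ be an $\SL_2(\R)$-orbit-closure in a stratum of translation surfaces. Chaika and Weiss proved that a real Rel flow on $\LL$ is either mixing of all orders, or has closed Rel leaves of finite volume as its ergodic components, and that on strata without marked points it is always mixing of all orders. Their proof rests on the measure classification of Brown, Eskin, Filip and Rodriguez Hertz for products of strata. We give a direct proof of both statements. The main dynamical input is Forni's inequality $\lambda_2<1$ for the Kontsevich--Zorich cocycle.
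\end{abstract}

\maketitle

\section{Introduction}

Let $G=\SL_2(\R)$, and let $\HH$ be a connected component of a stratum of area-one translation surfaces with $k\ge2$ labeled singularities. Sliding the singularities horizontally, while keeping the absolute periods fixed, defines an action of a group $Z\cong\R^{k-1}$ on almost all of $\HH$. This is the \emph{real Rel} action, and it preserves the Masur--Veech measure $m_\HH$. The purpose of this paper is to give a simpler proof of two theorems of Chaika and Weiss \cite{CW}. The first concerns strata.

\begin{thm}\label{thm: strata}
If $\HH$ has no marked points, then every one-dimensional connected subgroup $Z_0\subset Z$ is mixing of all orders on $(\HH,m_\HH)$. If there are marked points, the same holds provided $Z_0$ moves two zeros of positive order relative to each other.
\end{thm}

Earlier ergodicity results dealt with the full Rel foliation, in which singularities may move in any direction. They are due to McMullen \cite{McM}, Calsamiglia, Deroin and Francaviglia \cite{CDF}, Hamenst\"adt \cite{Ham} and Winsor \cite{Win1}. Winsor also found dense real Rel orbits \cite{Win2}, and has recently studied closures of full Rel leaves \cite{Win3}. Individual real Rel orbits can have non-affine closures, as shown by Ospina \cite{Osp}.

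Now let $\LL\subset\HH$ be a $G$-orbit-closure, let $m_\LL$ be its affine probability measure \cite{EM,EMM}, and let $Z_\LL\subset Z$ be the subgroup preserving $\LL$. For a subspace $Z_1\subset Z_\LL$, the complexification $Z_1\otimes\C$ is tangent to a foliation of $\LL$. Its leaves $\RR_1(q)$ carry a translation structure, and hence a volume. The main result of \cite{CW} is the following dichotomy.

\begin{thm}\label{thm: general}
Let $z_0\in Z_\LL$ be nonzero and let $Z_0=\R z_0$. Then one of the following holds.
\begin{enumerate}
\item The $Z_0$-flow on $(\LL,m_\LL)$ is mixing of all orders.
\item There is a subspace $Z_0\subset Z_1\subset Z_\LL$ such that $\RR_1(q)$ is closed for every $q\in\LL$, and for $m_\LL$-a.e.\ $q$ the leaf $\RR_1(q)$ has finite volume and equals $\overline{Z_0q}$.
\end{enumerate}
\end{thm}

The proof in \cite{CW} forms the relatively independent self-joining over the space of ergodic components. It then applies the extension of the Eskin--Mirzakhani theorem to products of strata, since obtained in \cite{BEFR}, followed by Wright's theorem on flat subbundles \cite{Wr}. Theorem \ref{thm: strata} is deduced by building special surfaces in each of the components listed by Kontsevich and Zorich \cite{KZ}. We know of no other published route to these theorems.

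We use none of these three results, and no statement from \cite{CW}. The papers \cite{EM,EMM,AEM} enter only to say what $(\LL,m_\LL)$ is, so they are not needed for Theorem \ref{thm: strata}. The reason measure classification can be avoided is that $m_\LL$ is already Lebesgue on unstable leaves, and Rel acts on each such leaf by translations. Two points of one Rel orbit can therefore be perturbed together, in any unstable direction, and will still lie in one orbit.

\subsection{Outline}
Sections \ref{sec: prelims} and \ref{sec: ergodic} contain preliminaries. If $Z_0$ is not ergodic, then the stabilizer of a typical ergodic component, in the group generated by $Z_\LL$ and the horocycle flow, is a fixed subspace $V\subset Z_\LL$. We show that parallel transport along $V$-orbits is very restricted, since otherwise we could enlarge this stabilizer. In \S\ref{sec: bounded} a commutator shows that it is typically bounded modulo $V$. In \S\ref{sec: shearing} a shearing argument shows that nearby points of a $V$-orbit can separate in the past only in the direction $iV$. A count then proves Theorem \ref{thm: general} in \S\ref{sec: main}, with $Z_1=V$. In \S\ref{sec: strata} we exclude case (2) for strata using the Torelli theorem.

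\subsection{Sources of the ideas}
As in \cite{CW}, we start from the action of the upper triangular group on the ergodic components. Lemma \ref{lem: mixing} is a version of the arguments of Marcus \cite{Mar} and Mozes \cite{Moz}, the latter also used in \cite{CW}. Section \ref{sec: bounded} imitates the Mautner phenomenon in the Heisenberg group, and \S\ref{sec: shearing} follows Ratner's method for factors of horocycle flows \cite{Rat}. The count in \S\ref{sec: main} is an elementary substitute for the entropy argument of Margulis and Tomanov \cite{MT}. The Torelli theorem was applied to Rel leaves by McMullen \cite{McM}.

\section{Preliminaries about translation surfaces}\label{sec: prelims}

\subsection{Period coordinates and Rel}
We replace $\LL$ by a connected finite cover of its normalization which is a manifold. It maps properly onto $\LL$, so both alternatives of Theorem \ref{thm: general} descend from it. Write $m=m_\LL$ and
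$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad U=\{u_s\},\qquad P=\{g_tu_s\}.$$
The $G$-action on $(\LL,m)$ is ergodic, so $g_t$ and $u_s$ are mixing by the Howe--Moore theorem.

The cone over $\LL$, consisting of surfaces of any area, is modeled on $E\otimes\C$, where $E\subset H^1(S,\Sigma;\R)$ is a flat real bundle. Let $d=\dim E$. The intersection form $\ip{\cdot}{\cdot}$ on $E$ has radical $Z_\LL=Z\cap E$ \cite{AEM}. The monodromy acts trivially on $Z_\LL$, and we fix a Euclidean norm $|\cdot|$ on it. Orthogonal complements in $E$ refer to the intersection form.

We write the periods of $q\in\LL$ as $x+iy$, so that $\ip xy=1$. For $w\in E\otimes\C$, let $q+w$ be the endpoint of the path from $q$ with constant velocity $w$, when this path exists. Fibers of $E$ are always identified by flat transport along the path under discussion. Thus
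$$u_sq=q+sy,\qquad \Rel_zq=q+z,\qquad g_t(q+v+iv')=g_tq+e^tv+ie^{-t}v'.$$
In a chart, the conditional measure of $m$ given $y$ is Lebesgue measure on the unstable plaque $\{q+w:w\in y^\perp\}$.

Call $q$ \emph{irrational} if $y(\sigma)\ne0$ for every $\sigma\in H_1(S,\Sigma;\Z)$ which does not vanish identically on $E$. Almost every $q$ is irrational. An irrational surface has no horizontal saddle connections, so $\Rel_zq$ is defined for all $z\in Z_\LL$ \cite{MW,BSW}. This gives a measure-preserving action of $P\ltimes Z_\LL$ on the irrational surfaces.

\begin{lem}\label{lem: commute}
Let $q$ be irrational, let $z,z'\in Z_\LL$, and let $w\in y^\perp$ be such that $q+w$ is defined. Then $\Rel_z(q)+(w+z')=\Rel_{z+z'}(q+w)$.
\end{lem}

\begin{proof}
The surfaces $q+sw$, $0\le s\le1$, have the same $y$, so they are irrational. Hence the path $s\mapsto\Rel_{z+sz'}(q+sw)$ is defined, and its velocity is $w+z'$.
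\end{proof}

\subsection{The sup norm}
Put $\|w\|_q=\sup_\sigma|w(\sigma)|/\mathrm{length}(\sigma)$, where $\sigma$ ranges over the saddle connections of $q$. This norm is continuous in $q$, its Finsler metric is complete \cite[\S2.2]{AGY}, and along a path of length $L$ it changes by a factor of at most $e^L$ \cite[Prop.~5.5]{AG}. So the length $L(s)$ of the path from $q$ to $q+sw$ satisfies $L'\le e^L\|w\|_q$, that is, $e^{-L(s)}\ge 1-s\|w\|_q$. This proves the first of the following facts, and the second is clear from the definition.
\begin{enumerate}
\item[(N1)] If $\|w\|_q\le\frac12$, then $q+w$ is defined, and the norms at $q$ and $q+w$ agree up to a factor of $2$.
\item[(N2)] $\|x\|_q,\|y\|_q\le1$, and $e^{-|t|}\|v\|_q\le\|v\|_{g_tq}\le e^{|t|}\|v\|_q$.
\end{enumerate}

Forni \cite[Cor.~2.2]{Fo} proved that for every ergodic $g_t$-invariant probability measure, the top exponent $1$ of the Kontsevich--Zorich cocycle on $H^1(S;\R)$ is simple. It is carried by the line $\R y$, whose invariant complement in $E$ is $x^\perp$, and the exponents on $Z_\LL$ are zero. By Oseledets' theorem there are $\lambda\in(0,1)$ and an a.e.\ finite function $C(q)$ with
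\begin{equation}\label{eq: Forni}
\|v\|_q\le C(q)\,e^{\lambda\tau}\|v\|_{g_{-\tau}q}\qquad(v\in x^\perp,\ \tau\ge0).
\end{equation}

Finally, let $\Theta(q)\ge1$ be the least constant such that, for $v,w\in E$ and $z\in Z_\LL$, and with all norms taken at $q$,
$$|\ip vw|\le\Theta\|v\|\|w\|,\quad \mathrm{dist}(v,Z_\LL)\le\Theta\max_{\|w\|\le1}|\ip vw|,\quad \Theta^{-1}|z|\le\|z\|\le\Theta|z|.$$
This is a continuous function. By (N2), $\log\Theta(g_tq)$ is $2$-Lipschitz in $t$. So by Birkhoff's theorem and recurrence, it is $o(|t|)$ for a.e.\ $q$.

\section{Preliminaries from ergodic theory}\label{sec: ergodic}

\subsection{Mixing of all orders}
Let $T_s=\Rel_{sz_0}$. Mixing of all orders means that for bounded measurable $f_1,\dots,f_n$ we have $\int\prod f_i\circ T_{s_i}\,dm\to\prod\int f_i\,dm$ as $\min_{i\ne j}|s_i-s_j|\to\infty$.

\begin{lem}\label{lem: mixing}
If $(T_s)$ is ergodic, then it is mixing of all orders.
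\end{lem}

\begin{proof}
Since $g_tT_s=T_{e^ts}g_t$, the countable set of eigenvalues of the flow is invariant under dilations. So the flow is weakly mixing.

We induct on $n$, the case $n=1$ being trivial. Take a sequence of tuples as above with $s_1=0$, and let $R=\max|s_i|$. After passing to a subsequence, $s_i/R\to a_i$, and $(T_{s_1},\dots,T_{s_n})_*m$ converges to a joining $\nu$. By invariance of $m$,
$$\int\prod f_i(T_{s_i}q)\,dm=\int\prod f_i(g_{-t}T_{e^ts_i}q)\,dm.$$
Take $t=r/R$, so that $t\to0$ and $e^ts_i=s_i+ra_i+o(1)$. We find that $\nu$ is invariant under the flow $(T_{a_1r},\dots,T_{a_nr})$. The set $I=\{i:a_i=0\}$ and its complement are nonempty, so by induction $\nu$ has product marginals on each of them. The flow is the identity on the first marginal and, by weak mixing, ergodic on the second. Hence the two marginals are independent, and $\nu=m^n$.
\end{proof}

\subsection{Ergodic components}\label{subsec: components}
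From here until the end of \S\ref{sec: main}, \emph{we assume that $Z_0$ is not ergodic}. Let $\mu_q$ be the ergodic component of $q$, and give the space of probability measures a metric inducing the weak-$*$ topology. The group $P\ltimes Z_\LL$ normalizes $Z_0$. So by \cite[Prop.~B.5]{Zi} we may assume that $\mu_{hq}=h_*\mu_q$ for all $h$ in this group and all $q$ in an invariant conull set $\LL_0$ of irrational surfaces.

Consider the stabilizer of $\mu_q$ in the abelian group $U\times Z_\LL$. It is a closed subgroup depending measurably on $q$, and it is constant along $U$-orbits. So it is a.e.\ equal to a fixed subgroup $V$, which is invariant under $(s,z)\mapsto(e^{2t}s,e^tz)$. It follows that $V$ is connected, and is the sum of $V\cap U$ and $V\cap Z_\LL$. If $U\subset V$, then $\mu_q=m$ a.e.\ by ergodicity of $U$, contrary to our assumption. Thus $V$ is a subspace with
$$Z_0\subset V\subset Z_\LL.$$
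Shrinking $\LL_0$, we may assume that the stabilizer is $V$ at every point of $\LL_0$. In particular $q\mapsto\mu_q$ is constant on $V$-orbits.

\subsection{Good sets}\label{subsec: good}
We will use the following form of Vitali's lemma.

\begin{lem}\label{lem: Vitali}
Let $\Omega\subset\R^n$ be bounded and open, and let $c>0$. For $a\in\Omega$ and $j=0,\dots,J$, let $|\cdot|_{a,j}$ be norms which are continuous in $a$ and nonincreasing in $j$, and put $D_j(a)=\{b:|b-a|_{a,j}\le c\}$. Suppose that $|\cdot|_{a,j}$ and $|\cdot|_{b,j}$ agree up to a factor of $2$ whenever $b\in\Omega\cap D_j(a)$. Let $A\subset\Omega$ be measurable. Then the set of $a$ for which some $D_j(a)$ lies in $\Omega$, and has more than an $\vre$-fraction of its volume in $A$, has volume at most $9^n\vol(A)/\vre$.
\end{lem}

\begin{proof}
Choose a maximal disjoint family of such balls, taking $j=J$ first, then $j=J-1$, and so on. Any such ball meets a chosen ball of the same or larger index, so its center lies in the $9$-fold dilate of that ball.
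\end{proof}

Fix a relatively compact convex period chart, a smaller open subset $B$ of $\LL$ in it, and $c\in(0,\frac1{10})$, such that $q+w$ stays in the chart whenever $q\in B$ and $\|w\|_q\le c$. Fix $\vre>0$, small in terms of $d$ and $\lambda$ only. For $p\in\LL$ and $\tau\ge0$, let
$$D_\tau(p)=\{w\in y^\perp:\|w\|_{g_{-\tau}p}\le ce^\tau\}.$$
By (N1), $p+w$ is defined for $w\in D_\tau(p)$.

\begin{lem}\label{lem: good}
There are compact sets $K_2\subset K_1\subset\LL_0$, with $m(K_2)$ as close to $1$ as we wish, such that:
\begin{enumerate}[(i)]
\item on $K_1$, the map $q\mapsto\mu_q$ is continuous and $C(q)$ in \eqref{eq: Forni} is bounded;
\item for some $T_0$, all $T\ge T_0$ and all $p\in K_2$, the set $\{\tau\in[0,T]:g_\tau p\notin K_1\}$ has measure at most $\vre T$;
\item $\frac1\tau\log\Theta(g_{-\tau}p)\to0$ as $\tau\to\infty$, uniformly for $p\in K_2$;
\item for $p\in K_2$ and $\tau\ge0$, we have $p+w\in K_1$ for all but an $\vre$-fraction of $w\in D_\tau(p)$.
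\end{enumerate}
\end{lem}

\begin{proof}
Items (i)--(iii) come from the theorems of Lusin, Birkhoff and Egorov. For (iv) it is enough to treat integer $\tau$, with $\vre$ replaced by $e^{-2d}\vre$, because $D_\tau\subset D_{\lceil\tau\rceil}\subset e^2D_\tau$. Let $F_J$ be the set of $p$ for which this condition fails at some integer $\tau\le J$, and let $t\ge J$. Apply Lemma \ref{lem: Vitali} in each unstable plaque of the chart, with the norms $e^{t-j}\|\cdot\|_{g_{t-j}a}$ and with $A$ the set of points outside $g_{-t}K_1$. Integrating over the plaques gives $m(B\cap g_{-t}F_J)\le C\,m(K_1^c)$, where $C$ does not depend on $t$, $J$ or $K_1$. By mixing, $m(B)\,m(F_J)\le C\,m(K_1^c)$. So $\bigcup_JF_J$ has small measure when $K_1^c$ does.
\end{proof}

All our contradictions will come from the next observation.

\begin{lem}\label{lem: limit}
Let $p_j,p_j'\in K_1$ satisfy $\mathrm{dist}(\mu_{p_j},\mu_{p_j'})\to0$ and
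$$p_j'=p_j+(s_jy+z_j+w_j),$$
where $y=y(p_j)$, $(s_j,z_j)\to(s,z)\in\R\times Z_\LL$ and $\|w_j\|_{p_j}\to0$. Then $s=0$ and $z\in V$.
\end{lem}

\begin{proof}
Along a subsequence $p_j\to p\in K_1$, and then $p_j'\to u_s\Rel_zp\in K_1$. By continuity on $K_1$, the element $u_s\Rel_z$ stabilizes $\mu_p$.
\end{proof}

\section{Transport along $V$ is bounded}\label{sec: bounded}

Let $p_1\in\LL_0$ and $p_2=\Rel_zp_1$ with $z\in V$. Identify the two fibers of $E$ along the Rel path. Then $p_1,p_2$ have the same $y$ and the same $x$ modulo $V$, but they give two norms $\|\cdot\|_1,\|\cdot\|_2$ on $E$. Write $\|\cdot\|_i^V$ and $\|\cdot\|_i^Z$ for the corresponding quotient norms modulo $V$ and modulo $Z_\LL$. Define the convex body
$$\CC=\{a=(a_1,a_2)\in y^\perp\times y^\perp:\ a_1-a_2\in V,\ \|a_1\|_1\le c,\ \|a_2\|_2\le c\}.$$
By Lemma \ref{lem: commute}, the points $p_1+a_1$ and $p_2+a_2$ are in the same $V$-orbit for every $a\in\CC$. Call $(p_1,p_2)$ a \emph{good pair} if $p_1,p_2\in K_2$, and both $p_i+a_i$ lie in $K_2$ for all but an $\vre$-fraction of $a\in\CC$.

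\begin{lem}\label{lem: many pairs}
If $m(K_2)$ is close enough to $1$, then for a positive measure set of $q$, the set of $z\in V$ for which $(q,\Rel_zq)$ is good has positive upper density.
\end{lem}

\begin{proof}
Consider the pairs $(q,q+z)$ in our fixed chart, with $z\in V$, and give them the measure $dm(q)\,dz$. For $t\ge0$, those pairs for which one of the two points lies outside $g_{-t}K_2$ form a set $A$ of measure $O(m(K_2^c))$. For each fixed $y$, apply Lemma \ref{lem: Vitali} to the space of pairs, with $J=0$ and the norm $e^t\max(\|a_1\|_{g_tq},\|a_2\|_{g_t(q+z)})$. Its balls are the bodies $e^{-t}\CC$. We conclude that for every $t\geq 0$, the map $g_t$ sends at least half of the pairs in $B\times B$ to good pairs.

Since $g_t(q+z)=\Rel_{e^tz}g_tq$, there is $R>0$ such that the proportion of $z\in V$ with $|z|\le Re^t$ for which $(q,\Rel_zq)$ is good has $m$-integral bounded below, uniformly in $t$. Now apply Fatou's lemma.
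\end{proof}

We fix $K_1,K_2$ for which this holds. The notation $A\lesssim A'$ means $A\le CA'$, with $C$ independent of the points and times under discussion.

\begin{prop}\label{prop: bounded}
For good pairs, $\|\cdot\|_1^V\lesssim\|\cdot\|_2^V\lesssim\|\cdot\|_1^V$.
\end{prop}

\begin{proof}
Let $E^0=x^\perp\cap y^\perp$, which is the same at both points. The projections associated with $E=\R x\oplus\R y\oplus E^0$ are bounded on $K_2$. So by (N2) it suffices to compare the norms on $E^0$.

\medskip
\textbf{Step 1: Rel directions.} We claim that
\begin{equation}\label{eq: rel}
\|w\|_2^V\lesssim\|w\|_1^V+\|w\|_2^Z\qquad(w\in E^0),
\end{equation}
and likewise with the indices exchanged. Otherwise there are a sequence of good pairs and vectors $w$ with $\|w\|_2^V=c/2$ and $\|w\|_1^V+\|w\|_2^Z\to0$. Let $w_i\equiv w$ modulo $V$ have minimal norm $\|\cdot\|_i$. Then $\hat w=(w_1,w_2)\in\frac12\CC$ and $\|w_1\|_1\to0$. Along a subsequence, $w_2=z+o(1)$ in $\|\cdot\|_2$, for some $z\in Z_\LL\smallsetminus V$.

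Since $\vre$ is small, there is $a\in\frac12\CC$ such that all four points $p_i+a_i$ and $p_i+a_i+w_i$ are in $K_2$. The two points with $i=1$ are at distance $o(1)$, so their ergodic components are too. The two points with $i=2$ have these same components, and they differ by $z+o(1)$. This contradicts Lemma \ref{lem: limit}.

\medskip
\textbf{Step 2: a commutator.} Let $\rho\ge1$ be the least constant such that $\|\cdot\|_1^Z$ and $\|\cdot\|_2^Z$ agree up to a factor $\rho$ on $E^0$. By \eqref{eq: rel}, the norms $\|\cdot\|_i^V$ agree on $E^0$ up to a factor $O(\rho)$. So it remains to bound $\rho$.

Suppose $\rho\to\infty$ along a sequence of good pairs. By symmetry we may assume there is $v\in E^0$ with $\|v\|_2=1$ and $\|v\|_1^Z=\rho$. Since $\Theta$ is bounded on $K_2$, there is $w\in E^0$ with $\|w\|_1=1$ and $\ip vw\gtrsim\rho$.

Fix $\lambda<\alpha<\beta<1$. We choose a time $\tau$ with
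$$e^{\alpha\tau}\le\rho^{1/2}\le e^{\beta\tau}.$$
The admissible times form an interval $[\frac\alpha\beta T,T]$ with $T\to\infty$. By Lemma \ref{lem: good}(ii) and Fubini's theorem, one of them has the following property: for all but a fraction $\vre+2\vre\beta/(\beta-\alpha)$ of $a\in\CC$, both points $g_\tau(p_i+a_i)$ lie in $K_1$. For such $a$, these two points have the same ergodic component, which we denote by $\Phi(a)$.

Multiply $v$ and $w$ by a common scalar so that $2\ip vw=e^{-2\tau}$. This scalar is $O(e^{-\tau}\rho^{-1/2})$. Choose minimal representatives $\hat v=(v_1,v_2)$ and $\hat w=(w_1,w_2)$ as in Step 1. Then
\begin{equation}\label{eq: sizes}
\|v_2\|_2,\ \|w_1\|_1\lesssim e^{-(1+\alpha)\tau},\qquad \|v_1\|_1,\ \|w_2\|_2\lesssim e^{-(1-\beta)\tau}.
\end{equation}
With $\hat y=(y,y)$, define volume-preserving affine maps of the span of $\CC$ by
$$S_va=a+\hat v+\ip va\,\hat y,\qquad S_wa=a+\hat w+\ip wa\,\hat y.$$
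Here $\ip va$ denotes the common value of $\ip{v_i}{a_i}$. The multiple of $\hat y$ is chosen so that each step is orthogonal to $x+a_i$. Direct computation gives
\begin{equation}\label{eq: commutator}
S_vS_wa-S_wS_va=2\ip vw\,\hat y=e^{-2\tau}\hat y.
\end{equation}
By \eqref{eq: sizes}, the steps are $o(1)$ in both coordinates. Since $\vre$ is small, we can find $a\in\frac12\CC$ such that $\Phi$ is defined at the five points $a$, $S_va$, $S_wa$, $S_vS_wa$, $S_wS_va$.

Consider a step $b\mapsto S_vb$ between two of these points. Its second coordinate is orthogonal to $x+b_2$, and has norm $O(e^{-(1+\alpha)\tau})$ at $p_2+b_2$. By \eqref{eq: Forni}, applied at $g_\tau(p_2+b_2)\in K_1$, its image under $g_\tau$ has norm
$$O\big(e^{\tau}e^{\lambda\tau}e^{-(1+\alpha)\tau}\big)=o(1).$$
So $\Phi$ changes by $o(1)$ in this step. For a step $b\mapsto S_wb$ the same argument applies to the first coordinate. Hence $\Phi(S_vS_wa)$ and $\Phi(S_wS_va)$ are at distance $o(1)$. But by \eqref{eq: commutator} they are the components of two points of $K_1$ which differ by $u_1$. This contradicts Lemma \ref{lem: limit}.
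\end{proof}

\section{Shearing}\label{sec: shearing}

Cover $K_2$ by finitely many relatively compact convex charts, and work in one of them, where $E$ is now a fixed vector space. Fix a linear projection $\Pi_0:E\to Z_\LL$, and let $\ell:E\to V$ be its composition with the Euclidean projection onto $V$.

Let $p,p'\in K_2$ be points of this chart lying in the same $V$-orbit, and write $p'=p+\xi+i\eta$ in the chart. Let $\gamma:E\to E$ be the flat transport along a Rel path from $p$ to $p'$, and put $N=\gamma-I$. Then $\gamma$ preserves the intersection form and fixes $Z_\LL$ pointwise, and
\begin{equation}\label{eq: xi eta}
\xi\equiv Nx\pmod V,\qquad\eta=Ny.
\end{equation}
We say that $p,p'$ are \emph{$\delta$-close} if $\xi$, $\eta$ and the map induced by $N$ on $E/V$ all have norm at most $\delta$.

Write $\|\cdot\|_\tau=\|\cdot\|_{g_{-\tau}p}$. The notation $A\lessapprox A'$ means $A\le C\,\Theta(g_{-\tau}p)^CA'$, with $C$ independent of $p,p'$ and $\tau$. By Lemma \ref{lem: good}(iii), a quantity which is $\lessapprox e^{-\kappa\tau}$ for some $\kappa>0$ tends to $0$ uniformly as $\tau\to\infty$.

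\begin{prop}\label{prop: shearing}
There is $\delta>0$ such that if $p,p'$ are $\delta$-close, $\tau\ge0$ and $e^\tau\|\ell\eta\|_\tau\le c$, then
\begin{equation}\label{eq: conclusion}
\big\|e^{-\tau}\xi+ie^\tau(\eta-\ell\eta)\big\|_\tau\lessapprox e^{-\tau}.
\end{equation}
\end{prop}

In other words, $g_{-\tau}p'$ is obtained from $g_{-\tau}p$ by the vertical Rel displacement $ie^\tau\ell\eta$, up to an error $\lessapprox e^{-\tau}$.

\begin{proof}
Let $\Pi v=\Pi_0(v-\ip xv\,y)$, which is a projection onto $Z_\LL$. Write $\Pi=\Pi'+\Pi''$, where $\Pi'$ takes values in $V$, and $\Pi''$ in its Euclidean complement $V'\subset Z_\LL$. Put $M=N-\Pi'N$. For $w\in y^\perp$, write $X=x+w$ and define
$$h(w)=\big(s(w),z(w)\big)=\big(\ip X{NX},\ \Pi''NX\big)\in\R\times V'.$$
This is a polynomial map of degree at most $2$. It will describe the displacement between $p+w$ and a nearby point of its $V$-orbit.

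Let $\bar N$ be the map induced by $N$ on $E/Z_\LL$, and write $D_\tau=D_\tau(p)$. Let $\tau_1\le\infty$ be the first time at which $\max_{D_\tau}|h|=1$ or $\|\bar N\|_\tau=\frac12$. For bounded $\tau$ both quantities are $O(\delta)$, so $\tau_1\to\infty$ uniformly as $\delta\to0$.

\medskip
\textbf{Step 1: estimates for $\tau\le\tau_1$.} Every $v$ with $\|v\|_\tau\le1$ is a combination, with coefficients $\lessapprox1$, of two elements of the convex set $e^{-\tau}(x+D_\tau)$. So a linear map or quadratic form which is bounded by $A$ on this set has norm $\lessapprox A$.

Apply this to the quadratic form $\ip v{Nv}$, which is bounded there by $e^{-2\tau}$. Its polarization is $\frac12\ip v{(\gamma-\gamma^{-1})v'}$, so $\gamma-\gamma^{-1}$ has norm $\lessapprox e^{-2\tau}$ on $E/Z_\LL$. Since $\gamma-\gamma^{-1}=\gamma^{-1}(2I+N)N$ and $\|\bar N\|_\tau\le\frac12$, we get
\begin{equation}\label{eq: Nbar}
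\|\bar N\|_\tau\lessapprox e^{-2\tau}.
\end{equation}

For $w\in D_\tau$ we can therefore write $NX=r+\zeta$, with $\zeta\in Z_\LL$ and $\|r\|_\tau\lessapprox e^{-\tau}$. Put
$$r_0=r-\ip xr\,y\in x^\perp,\qquad r_1=r-\ip Xr\,y\in X^\perp.$$
As $\|x\|_\tau,\|X\|_\tau\le2e^\tau$ and $\|y\|_\tau\le e^{-\tau}$, we have $\|r_0\|_\tau,\|r_1\|_\tau\lessapprox e^{-\tau}$. From the definitions,
$$MX=r-\Pi r+z(w)=s(w)y+z(w)+r_1-\Pi_0r_0.$$
By \eqref{eq: Forni} at $p$, we have $|\Pi_0r_0|\lessapprox e^{-(1-\lambda)\tau}$. Thus $\|MX\|_\tau\lessapprox1$ for all $w\in D_\tau$, and so
\begin{equation}\label{eq: M}
\|M\|_\tau\lessapprox e^{-\tau}.
\end{equation}
If $p+w\in K_1$, then \eqref{eq: Forni} and (N1) also apply to $r_1$ at $p+w$, and they give
\begin{equation}\label{eq: drift}
\|MX-s(w)y-z(w)\|_{p+w}\lessapprox e^{-(1-\lambda)\tau}.
\end{equation}

By \eqref{eq: xi eta}, $\xi-Mx$ is an element of $V$ of bounded size, and $\eta-\ell\eta=My-\ip x{Ny}\,\ell y$. So \eqref{eq: Nbar} and \eqref{eq: M} give
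\begin{equation}\label{eq: displacement}
\|\xi\|_\tau\lessapprox1,\qquad\|\eta-\ell\eta\|_\tau\lessapprox e^{-2\tau}.
\end{equation}
This proves \eqref{eq: conclusion} for $\tau\le\tau_1$.

\medskip
\textbf{Step 2: the time $\tau_1$ is not reached.} By (N2), $e^\tau\|\ell\eta\|_\tau$ is nondecreasing in $\tau$. So it suffices to show that, for small $\delta$, we cannot have $\tau_1<\infty$ and $e^{\tau_1}\|\ell\eta\|_{\tau_1}\le c$. Suppose this happens along a sequence with $\delta\to0$, and put $\tau=\tau_1\to\infty$. By \eqref{eq: Nbar}, it is the condition $\max_{D_\tau}|h|=1$ which defines $\tau_1$.

There is $c_0>0$, depending only on $d$, such that $|h|\ge c_0$ on at least half of $\frac14D_\tau$. Indeed, by John's theorem we may take $D_\tau$ to lie between two fixed balls, and the normalized polynomials of degree at most $2$ then form a compact family of nonzero maps.

To each $w\in\frac14D_\tau$ associate
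$$w'=w+MX-\xi.$$
By \eqref{eq: xi eta}, $w'\equiv\gamma w$ modulo $V$. So $p+w$ and $p'+w'$ are in the same $V$-orbit, by Lemma \ref{lem: commute}. By \eqref{eq: displacement}, $g_{-\tau}p'$ is displaced from $g_{-\tau}p$ by a vector of norm at most $c+o(1)$, so the norms at these two points agree up to a factor of $2$. By \eqref{eq: M} and \eqref{eq: displacement}, the image of $\frac14D_\tau$ under the affine map $w\mapsto w'$ then lies between $\frac1{10}D_\tau(p')$ and $D_\tau(p')$. Apply Lemma \ref{lem: good}(iv) at both $p$ and $p'$. As $(4^d+10^d)\vre<\frac12$, we find $w\in\frac14D_\tau$ with
$$c_0\le|h(w)|\le1,\qquad p+w\in K_1,\qquad p'+w'\in K_1.$$

After applying $g_{-\tau}$, these two points lie in the ball of radius $\frac12$ about $g_{-\tau}p$, in which straight segments are defined by (N1). Hence
$$p'+w'=(p+w)+(MX+i\eta).$$
We have $|\ell\eta|\lessapprox e^{-\tau}$ by assumption, and $\|\eta-\ell\eta\|_{p+w}\lessapprox e^{-\tau}$ by \eqref{eq: displacement}, (N1) and (N2). Together with \eqref{eq: drift}, this shows that the displacement is $s(w)y+z(w)+o(1)$. The two points have the same ergodic component, while $(s(w),z(w))$ stays in a compact subset of $(\R\times V')\smallsetminus\{0\}$. This contradicts Lemma \ref{lem: limit}.
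\end{proof}

\section{Proof of the main result}\label{sec: main}

\begin{proof}[Proof of Theorem \ref{thm: general}]
If $Z_0$ is ergodic, then (1) holds by Lemma \ref{lem: mixing}. Otherwise we prove (2) with $Z_1=V$. Let $n=\dim V$, and write $\RR(q)$ for the leaves tangent to $V\otimes\C$.

\medskip
\textbf{Step 1: $\mu_q$ is carried by $\RR(q)$.} Take a typical point $q$ of the set given by Lemma \ref{lem: many pairs}. Its averages over large balls in $V$ converge to $\mu_q$, by the ergodic theorem. If $(q,\Rel_zq)$ is good, then $\Rel_zq$ lies in one of our finitely many charts. By Proposition \ref{prop: bounded}, the transport $\gamma_z$ from $q$ to $\Rel_zq$, taken modulo $V$, lies in a fixed compact set of isomorphisms. The transport from $\Rel_zq$ to $\Rel_{z'}q$ is $\gamma_{z'}\gamma_z^{-1}$.

By the pigeonhole principle, there is thus a set of $z$ of positive upper density for which the points $\Rel_zq$ lie in one chart and are pairwise $\delta$-close. Their closure $F\subset K_2$ satisfies $\mu_q(F)>0$. By continuity, \eqref{eq: conclusion} holds for all $p,p'\in F$ with $e^\tau\|\ell\eta\|_\tau<c$.

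For $\mu_q$-almost every $p\in F$, we have $\mu_p=\mu_q$ and the following two properties.
\begin{itemize}
\item For each $r>0$, the set $F_\tau=\{p'\in F:|\ell\eta|\le re^{-\tau}\}$ satisfies $\mu_p(F_\tau)\gtrsim e^{-n\tau}$. This is because any finite measure on $\R^n$ has positive lower density, relative to Lebesgue measure, at almost all of its points. We apply this to the image of $\mu_q|_F$ under $p'\mapsto\ell(y(p'))$.
\item There is a sequence $\tau\to\infty$ along which $g_{-\tau}p\to p$ and $\mu_{g_{-\tau}p}\to\mu_p$. This is Poincar\'e recurrence.
\end{itemize}

Fix such a $p$, a small $r$, and let $\tau$ run along this sequence, so that $\Theta(g_{-\tau}p)$ is bounded. By \eqref{eq: conclusion}, the set $g_{-\tau}F_\tau$ lies within $O(e^{-\tau})$ of the disc
$$\{g_{-\tau}p+iz':z'\in V,\ |z'|\le r\}.$$
It therefore has $\gtrsim e^{n\tau}$ disjoint translates by elements of $V$ of size at most $r$. Each of them has $\mu_{g_{-\tau}p}$-measure equal to $\mu_p(F_\tau)\gtrsim e^{-n\tau}$. So $\mu_{g_{-\tau}p}$ gives mass $\gtrsim1$ to the $O(e^{-\tau})$-neighborhood of the plaque
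$$\{g_{-\tau}p+z+iz':z,z'\in V,\ |z|,|z'|\le r\}.$$
In the limit we get $\mu_p(\RR(p))>0$, and so $\mu_p(\RR(p))=1$ by $Z_0$-ergodicity. The set of $p$ with this property has positive $m$-measure and is $g_t$-invariant, so it is conull.

\medskip
\textbf{Step 2: $\mu_q$ is a multiple of the volume on $\RR(q)$.} Suppose the box
$$\{q+z+iz':z,z'\in V,\ |z|<r,\ |z'|<r'\}$$
is defined and embedded in $\RR(q)$, and let $f(q;r,r')$ be its $\mu_q$-measure divided by its volume. By $V$-invariance, $\mu_q$ is in this box the product of Lebesgue measure on $V$ and a measure on $iV$. So $f$ does not depend on $r$, and by the differentiation theorem for measures,
$$\kappa(q)=\lim_{r'\to0}f(q;r,r')\in(0,\infty]$$
exists for a.e.\ $q$. As $g_t$ preserves the volume on leaves, $\kappa$ is $g_t$-invariant, and hence a.e.\ constant. Moreover, whenever the left-hand side is defined,
$$f(g_{-t}q;r,r)=f(g_{-t}q;e^{-t}r,r)=f(q;r,e^{-t}r).$$
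The right-hand side tends to $\kappa$ as $t\to\infty$. By Poincar\'e recurrence, for a.e.\ $q$ we have $f(q;r,r)=\kappa$ for all rational $r$ for which this is defined.

In particular $\kappa<\infty$, so $\mu_q$ is absolutely continuous on $\RR(q)$, with density taking only the values $0$ and $\kappa$. Also, the density is $\kappa$ on the whole of each of these boxes around $\mu_q$-almost every point. The support of $\mu_q$ in the leaf is therefore open as well as closed. Thus
\begin{equation}\label{eq: volume}
\mu_q=\kappa\cdot\vol_{\RR(q)}\qquad\text{for a.e.\ }q,
\end{equation}
and almost every leaf has volume $1/\kappa$.

\medskip
\textbf{Step 3: every leaf is closed.} Suppose some leaf meets a foliation box in $J$ distinct plaques. By following paths to these plaques, we see that all nearby leaves do too, and some of those have volume $1/\kappa$. So $J$ is bounded in terms of the box. Hence every leaf is closed and properly embedded. Finally, for a.e.\ $q$ the orbit $Z_0q$ is dense in the support of $\mu_q$, which is $\RR(q)$ by \eqref{eq: volume}.
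\end{proof}

\section{Ruling out closed leaves in strata}\label{sec: strata}

\begin{proof}[Proof of Theorem \ref{thm: strata}]
If there are no marked points, every $Z_0$ moves some two zeros relative to each other, so it suffices to prove the second assertion. Suppose it fails. By \S\ref{sec: main}, the leaves $\RR(q)$ are properly embedded complex manifolds, and $m$ is the average of their normalized volumes.

We first show that on almost every leaf, bounded holomorphic functions are constant. Let $\sys$ be the length of the shortest saddle connection. It is Lipschitz along Rel, the sets $\{\sys\ge r\}$ are compact, and $m(\sys\le r)=O(r^2)$ \cite{MS}. Let $\chi_j$ equal $0$ where $\sys\le e^{-2j}$, equal $1$ where $\sys\ge e^{-j}$, and be an affine function of $\log\sys$ in between. Its gradient along the leaves satisfies
$$\int|\nabla\chi_j|^2\,dm\lesssim\frac1{j^2}\int_{\{e^{-2j}\le\sys\le e^{-j}\}}\frac{dm}{\sys^2}\lesssim\frac1j.$$
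By Fatou's lemma, $\liminf_j\int_{\RR(q)}|\nabla\chi_j|^2=0$ for a.e.\ $q$. If $\varphi$ is bounded and holomorphic on such a leaf, then it is harmonic for the flat metric. Since $\chi_j$ has compact support in the leaf, integration by parts gives
$$\int_{\RR(q)}\chi_j^2|\nabla\varphi|^2\le4\sup|\varphi|^2\int_{\RR(q)}|\nabla\chi_j|^2.$$
As $\chi_j\to1$ pointwise, $\varphi$ is constant.

For a.e.\ $q$, the absolute period map $H_1(S;\Z)\to\C$ is injective. Transport around a loop in $\RR(q)$ preserves this map, so it acts trivially on $H_1(S;\Z)$. The period matrix is therefore a single-valued holomorphic map from $\RR(q)$ to the Siegel upper half-space, which is biholomorphic to a bounded domain. So it is constant, and by the Torelli theorem all points of the leaf have the same underlying Riemann surface.

On this Riemann surface, only countably many holomorphic $1$-forms have their periods in the period group of $q$. Hence the relative periods between zeros of positive order take only countably many values on $\RR(q)$. But by hypothesis one of them varies continuously and nontrivially along $Z_0$. This contradiction proves the theorem.
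\end{proof}

\end{document}
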